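# A short proof of the Kuwert–Lorenz stability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuwert and Lorenz proved that the torus $r\mathbb S^1\times s\mathbb S^1\subset\mathbb S^3$ is a stable constrained Willmore surface exactly when $\frac12\le r\le\frac{\sqrt3}2$. We give a short proof from first variation formulas and the Codazzi equation. It needs neither the Hessian of the Willmore functional nor that of the projection to Teichmüller space. The constrained second variation appears directly as a product of two factors whose signs can be read off.

## 1. Introduction

Fix $r,s>0$ with $r^2+s^2=1$. The torus $T_r=r\mathbb S^1\times s\mathbb S^1$ is parametrized isometrically by
$$
f_0:\Sigma=\mathbb R^2/(2\pi r\mathbb Z\times2\pi s\mathbb Z)\to\mathbb S^3,\qquad f_0(x,y)=(re^{ix/r},\,se^{iy/s}).
$$
For an immersion $f:\Sigma\to\mathbb S^3$, let $g$ be the induced metric, $d\mu$ its area element and $n$ a unit normal. Put $A_{ij}=\langle\partial_i\partial_jf,n\rangle$, $H=\frac12\operatorname{tr}_gA$ and $A^\circ=A-Hg$. The Willmore energy is
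$$
\mathcal W(f)=\int_\Sigma(1+H^2)\,d\mu .
$$

By uniformization there is an orientation-preserving diffeomorphism $Z=X+iY:\mathbb R^2\to\mathbb C$, unique up to an additive constant, such that $g=\rho\,(dX^2+dY^2)$ and
$$
Z(x+2\pi r,y)=Z(x,y)+2\pi r,\qquad Z(x,y+2\pi s)=Z(x,y)+2\pi r(a+ib)
\tag{1}
$$
for some $a\in\mathbb R$ and $b>0$. The number $a+ib$ is the *conformal type* of $f$, that is, its standard coordinate in Teichmüller space. The forms $dX,dY$ and the function $\rho$ are well defined on $\Sigma$. For $f_0$ we have $Z=x+iy$, $\rho=1$, $a=0$ and $b=s/r$.

A *variation* is a smooth family of immersions $f_t$ through $f_0$. We write $W(t)=\mathcal W(f_t)$. The torus $T_r$ is *constrained Willmore* if $W'(0)=0$ for every variation of constant conformal type. It is *stable* if in addition $W''(0)\ge0$ for every such variation.

**Theorem** (Kuwert–Lorenz [KL]). *Each $T_r$ is constrained Willmore. It is stable if and only if $\frac12\le r\le\frac{\sqrt3}2$, or equivalently $\frac1{\sqrt3}\le b\le\sqrt3$. More precisely:*

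1. *In this range, $W''(0)\ge0$ for every variation with $b$ constant, even if $a$ varies.*
2. *Outside this range, $W''(0)<0$ for some variation through tori of revolution with both $a$ and $b$ constant.*
3. *Let $\frac1{j+2}\le r<\frac1{j+1}$ for an integer $j\ge1$. Then the negative eigenspaces of the second variation are together spanned by the normal velocities $\cos(ly/s)$ and $\sin(ly/s)$ with $2\le l\le j+1$. Each of these is realized by a variation as in 2.*

### Previous work

Weiner [W] proved that the minimal Clifford torus, $r=1/\sqrt2$, is stable without any constraint. Ndiaye and Schätzle [NS] proved that $T_r$ minimizes $\mathcal W$ in its conformal class when $r$ is close to $1/\sqrt2$.

The sharp range is due to [KL]. That proof computes the Hessians of $\mathcal W$ and of $b$ separately. The first comes from the general linearization of the Willmore operator. The second requires the second variation of the metric, a perturbation theory for transverse traceless tensors, and the second derivative of the Teichmüller projection. The two Hessians are then combined, and the resulting polynomial in the Fourier frequencies is factored by hand.

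Heller, Heller and Ndiaye [HHN] later studied the stability of the 2-lobed Delaunay tori. They also compute the two Hessians separately, by expanding the energy and a holomorphic 1-form to second order. For the tori $T_r$ they quote [KL]. I know of no earlier proof of the full theorem that is simpler than the one in [KL].

### What is new

The contribution of this note is a direct proof of the following factored formula. Let $\Delta=\partial_x^2+\partial_y^2$ and
$$
J=\Delta+\frac1{r^2s^2},\qquad P=\Delta^2+\frac1{r^2}\,\partial_x^2+\frac1{s^2}\,\partial_y^2 .
$$
Here $J$ is the Jacobi operator of $T_r$.

**Proposition.** *Let $f_t$ be a variation with $b$ constant, and let $\phi=\langle\partial_tf,n\rangle|_{t=0}$. Then $W'(0)=0$, there is a smooth function $\psi$ on $\Sigma$ with $\Delta\psi=\phi$, and*
$$
W''(0)=\frac12\int_\Sigma (J\phi)\,(P\psi)\,dx\,dy .
\tag{2}
$$

The idea is to use the constraint at every time $t$ to write $W'(t)$ with an integrand that vanishes at $t=0$. Differentiating it involves only the variations of $H$ and of one component of $A^\circ$. The Codazzi equation eliminates the latter. This argument replaces Lemmas 1–8 of [KL] (arXiv numbering) and the polynomial factorization that follows them.

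No result of [KL] is used. The multiplier in Step 2 below comes from the known fact that surfaces of constant mean curvature are constrained Willmore [BPP]. The use of Fourier series and the test surfaces in Section 3 follow [KL].

Besides uniformization and the linear theory of Poisson's equation, we use two textbook facts about surfaces in $\mathbb S^3$. The first is the Codazzi equation $\operatorname{div}_gA^\circ=dH$. The second is that a normal variation $\partial_tf=vn$ satisfies
$$
\partial_tg=-2vA,\qquad \partial_t\,d\mu=-2vH\,d\mu,\qquad 2\,\partial_tH=\Delta_gv+(|A|^2+2)v .
\tag{3}
$$
See, for example, [HP], where $A$ has the opposite sign and $H$ denotes its full trace.

## 2. Proof of the Proposition

Composing $f_t$ with an isotopy of $\Sigma$, we may assume that $\partial_tf=vn$ for all $t$. This does not change $W(t)$, the conformal type, or $\phi=v|_{t=0}$. A dot denotes $\partial_t$ at $t=0$, and all integrals in this section are over $\Sigma$.

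Let $X,Y$ be the coordinates (1) for $f_t$. Since $b=s/r$ for all $t$, the difference $h=Y-y$ is a function on $\Sigma$, which we normalize to vanish at a base point. As $Y$ is harmonic, $h$ solves the Poisson equation $\Delta_gh=-\Delta_gy$ on $\Sigma$. It therefore depends smoothly on $t$, and so do $dY$, $dX=-{*}dY$ and $\rho=|dY|_g^{-2}$.

Define functions $p,q$ on $\Sigma$ by
$$
A^\circ=p\,(dX^2-dY^2)+2q\,dX\,dY,\qquad\text{so that}\qquad |A^\circ|^2=2\rho^{-2}(p^2+q^2).
$$
At $t=0$ take $n=(-se^{ix/r},re^{iy/s})$, which gives $A=\frac sr\,dx^2-\frac rs\,dy^2$. Thus at $t=0$ we have $q=0$, while $H$ and $p$ are constants $H_0$ and $p_0$ satisfying
$$
p_0+H_0=\frac sr,\qquad p_0-H_0=\frac rs,\qquad 2p_0=\frac1{rs}.
\tag{4}
$$
Also $|A|^2+2=(\frac sr+\frac rs)^2=\frac1{r^2s^2}$ at $t=0$, so (3) gives $\dot H=\frac12J\phi$.

**Step 1: the constraint.** By (1), the Dirichlet integral
$$
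\int|dY|_g^2\,d\mu=\int dX\wedge dY=4\pi^2r^2b
$$
is independent of $t$. Differentiating it with (3) gives
$$
0=2\int\langle dY,d(\partial_th)\rangle_g\,d\mu+2\int v\,A^\circ(\nabla Y,\nabla Y)\,d\mu .
$$
The first integral vanishes because $Y$ is harmonic. In the second, $\nabla Y=\rho^{-1}\partial_Y$, so $A^\circ(\nabla Y,\nabla Y)=-\rho^{-2}p$. Hence
$$
\int v\,\rho^{-2}p\,d\mu=0\qquad\text{for all }t.
\tag{5}
$$
At $t=0$ this says that $\phi$ has mean zero. So $\phi=\Delta\psi$ for a smooth function $\psi$ on $\Sigma$.

**Step 2: the energy.** By (3), an integration by parts and $|A^\circ|^2=|A|^2-2H^2$,
$$
W'(t)=\int v\,\big(\Delta_gH+|A^\circ|^2H\big)\,d\mu .
$$
Subtracting $2H_0p_0$ times (5), we get
$$
W'(t)=\int v\,\Big[\Delta_g(H-H_0)+2\rho^{-2}p\,(Hp-H_0p_0)+2\rho^{-2}Hq^2\Big]\,d\mu .
$$
Each of $H-H_0$, $Hp-H_0p_0$ and $q$ vanishes identically at $t=0$. Hence $W'(0)=0$. Dividing by $t$ and letting $t\to0$ gives
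$$
W''(0)=\int\phi\,\big[\Delta\dot H+2p_0^2\,\dot H+2p_0H_0\,\dot p\big]\,dx\,dy .
\tag{6}
$$

**Step 3: the Codazzi equation.** In the conformal coordinates $X,Y$, the equation $\operatorname{div}_gA^\circ=dH$ reads
$$
p_X+q_Y=\rho H_X,\qquad q_X-p_Y=\rho H_Y .
$$
Eliminating $q$ gives
$$
p_{XX}+p_{YY}=(\rho H_X)_X-(\rho H_Y)_Y .
$$
Here we may replace $p$ by $p-p_0$ and $H$ by $H-H_0$. Dividing by $t$ and letting $t\to0$ again, we find $\Delta\dot p=\dot H_{xx}-\dot H_{yy}$. Therefore
$$
\int\phi\,\dot p\,dx\,dy=\int\psi\,\Delta\dot p\,dx\,dy=\int\dot H\,(\psi_{xx}-\psi_{yy})\,dx\,dy .
$$
Insert this in (6), and integrate the first term there by parts:
$$
W''(0)=\int\dot H\,\big[\Delta^2\psi+2p_0(p_0+H_0)\,\psi_{xx}+2p_0(p_0-H_0)\,\psi_{yy}\big]\,dx\,dy .
$$
By (4) the bracket is $P\psi$. Since $\dot H=\frac12J\phi$, this is (2). $\square$

## 3. Proof of the Theorem

The Proposition shows that every $T_r$ is constrained Willmore.

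**The sign of the second variation.** For $(k,l)\in\mathbb Z^2\setminus\{0\}$ put $\sigma_{kl}=k^2s^2+l^2r^2$. On the function $e^{i(kx/r+ly/s)}$, the operators $\Delta$, $J$ and $P$ act by multiplication by
$$
-\frac{\sigma_{kl}}{r^2s^2},\qquad \frac{1-\sigma_{kl}}{r^2s^2},\qquad
m_{kl}=\frac{k^4-k^2}{r^4}+\frac{2k^2l^2}{r^2s^2}+\frac{l^4-l^2}{s^4},
$$
respectively. Let $\phi_{kl}$ be the coefficients of $\phi$ in the corresponding orthonormal basis. Then (2) becomes
$$
W''(0)=\frac12\sum_{(k,l)\ne(0,0)}m_{kl}\,\frac{\sigma_{kl}-1}{\sigma_{kl}}\,|\phi_{kl}|^2 .
\tag{7}
$$
Clearly $m_{kl}\ge0$, with equality exactly when $|k|+|l|=1$. If $kl\ne0$, then $\sigma_{kl}\ge s^2+r^2=1$. So the coefficient of $|\phi_{kl}|^2$ in (7) is negative exactly when
$$
k=0\ \text{ and }\ 2\le|l|<\frac1r,\qquad\text{or}\qquad l=0\ \text{ and }\ 2\le|k|<\frac1s .
\tag{8}
$$
There is no such pair if and only if $r\ge\frac12$ and $s\ge\frac12$, that is, $\frac12\le r\le\frac{\sqrt3}2$. This proves assertion 1, including the endpoints. The description of the negative eigenspaces in assertion 3 also follows from (8).

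**Realizing the negative directions.** Let $\phi=\phi(y)$ be a smooth function on $\Sigma$ with mean zero. For $c\in(0,\frac\pi2)$ and small $t$, consider the torus of revolution
$$
F_{c,t}(x,y)=\big(\cos\theta\;e^{ix/r},\ \sin\theta\;e^{iy/s}\big),\qquad\theta=c+t\phi(y).
$$
Its metric is
$$
\frac{\cos^2\theta}{r^2}\,(dx^2+dY^2),\qquad\text{where}\quad dY=\frac{r\sqrt{t^2\phi'^2+s^{-2}\sin^2\theta}}{\cos\theta}\,dy .
$$
By (1), its conformal type has $a=0$ and
$$
b(c,t)=\frac1{2\pi r}\int_{y=0}^{2\pi s}dY=\frac1{2\pi s}\int_0^{2\pi s}\tan(c+t\phi)\,dy+O(t^2)=\tan c+O(t^2).
$$
The last equality holds because $\phi$ has mean zero. Thus $\partial_cb\ne0$ and $\partial_tb=0$ at $t=0$. The implicit function theorem gives a smooth function $c(t)$ with
$$
c(0)=\arctan(s/r),\qquad c'(0)=0,\qquad b(c(t),t)=s/r .
$$
So $f_t=F_{c(t),t}$ is a variation of $f_0$ through tori of revolution of constant conformal type, with initial velocity $\phi\,n$.

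Take $\phi=\cos(ly/s)$ or $\phi=\sin(ly/s)$ with $2\le l<1/r$. Then $W''(0)<0$ by (7) and (8). This completes assertion 3, and with $l=2$ it proves assertion 2 for $r<\frac12$. If $r>\frac{\sqrt3}2$, then $s<\frac12$. The isometry $(z_1,z_2)\mapsto(z_2,z_1)$ of $\mathbb S^3$ carries $T_r$ to $T_s$ and reduces this case to the previous one. $\square$
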